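# Resolving rational maps by thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Birkar's threshold process for resolving a rational map terminates in every dimension and for every $0<\epsilon\le 1$. Termination had been deduced from the conjectural ACC for generalised $\epsilon$-log canonical thresholds. We remove this hypothesis.

## §1 Introduction

The main result of this note is

**1.1 Theorem.** *Fix $0<\epsilon\le 1$. Let $X$ be a $\mathbb Q$-factorial $\epsilon$-lc variety and let $\varphi\colon X\dashrightarrow\mathbb P^N$ be a rational map. If $\varphi$ is not a morphism, replace $X$ by a $\mathbb Q$-factorial model which extracts some non-empty set of divisors computing the $\epsilon$-lc threshold of $\varphi$, and repeat. Whatever choices are made, $\varphi$ becomes a morphism after finitely many steps.*

A more general statement, with a boundary, real coefficients and a wider choice of steps, is given in §3.

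To resolve a linear system on a smooth surface, one blows up a base point of the largest multiplicity $m$ and continues. The number $1/m$ is the canonical threshold of the system. In higher dimensions it is therefore natural to extract the divisors which compute this threshold, or more generally the $\epsilon$-lc threshold. The resulting varieties are singular, but they remain $\epsilon$-lc.

Birkar [Bir26] proposed resolving rational maps in this way. The thresholds of his successive models increase strictly, and he concluded that the process stops provided that generalised $\epsilon$-lc thresholds satisfy ACC (the ascending chain condition).

For $\epsilon=0$ this ACC is a theorem of Birkar and Zhang [BZ16], building on [HMX14]. For $\epsilon>0$ it is known for surfaces (see [Bir26]), and canonical thresholds of divisors on threefolds are treated in [Che22] and [HLL22]. In general it is open, and is closely tied to Shokurov's ACC conjecture for minimal log discrepancies. We do not prove this ACC. We show that the threshold process does not need it.

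The case $\epsilon=1$ has two consequences.

**1.2 Corollary.** *Every rational map from a $\mathbb Q$-factorial terminal variety $X$ to $\mathbb P^N$ is resolved by a finite sequence*
$$X_r\to X_{r-1}\to\dots\to X_0=X$$
*of $K$-negative extremal divisorial contractions between $\mathbb Q$-factorial terminal varieties. In particular, such towers are cofinal among the projective birational models of $X$.*

No flips occur in (1.2). If canonical singularities are allowed, then no choices are needed either.

**1.3 Corollary.** *Let $X$ have canonical singularities, and let $\varphi\colon X\dashrightarrow\mathbb P^N$ be given by a mobile linear system of $\mathbb Q$-Cartier divisors. Then $\varphi$ is resolved by a finite sequence of blow ups $X_r\to\dots\to X_0=X$, determined by $X$ and $\varphi$ alone, with the following properties.*

1. *Every $X_i$ has canonical singularities.*
2. *The canonical thresholds increase strictly.*
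3. *$-K_{X_{i+1}}$ is ample over $X_i$, except that the first blow up may be crepant.*

*If $X=\mathbb P^n$, then $r$ is bounded in terms of $n$ and the degree of the forms defining $\varphi$.*

The bound on $r$ that we obtain is not effective.

The central idea is due to Corti [Cor95]. To prove termination of the Sarkisov program for threefolds, he passed to the limit of a sequence of canonical thresholds and applied ACC for *log* canonical thresholds at that limit. Higher dimensional versions, again for the Sarkisov program, are in [BM97] and [Liu21]. What is added here is that this method applies to Birkar's process, for all $\epsilon$ and for arbitrary extractions, with no Mori fibre space present.

## §2 Outline of the proof of (1.1)

We begin with an example. Take $\epsilon=1$ and the map $(x^7:y^3:z^2)$ on $\mathbb A^3$. The monomial divisor with primitive weights $(u,v,w)$ has log discrepancy $u+v+w$ and multiplicity $\min(7u,3v,2w)$. The process takes three steps.

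- The canonical threshold is $5/6$, computed by the weights $(1,2,3)$. On the weighted blow up one base point remains, at a smooth point, with ideal $(x,y^3,z^2)$.
- The threshold is now $3/2$, computed by $(2,1,1)$. After this blow up the ideal is $(x,y,z^2)$.
- The threshold is now $2$, and the blow up with weights $(2,2,1)$ resolves the map.

In general the base points move to singular points, over which we have no control, and there is no evident integer which drops.

Suppose that the process goes on forever, with thresholds $c_0\le c_1\le\cdots$. Let $M$ be the class of the linear system. We study the pairs $(X_i,cM)$, where $c=\sup c_i$. Their log discrepancies do not decrease with $i$, and every extracted divisor has log discrepancy at most one for them. If one of these pairs is kawamata log terminal (klt), there are only finitely many such divisors, and we have a contradiction.

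ACC for log canonical thresholds shows that $(X_i,cM)$ is eventually log canonical. It remains to get rid of the log canonical centres. There are finitely many of them, and after a while a centre survives a step only if the step is an isomorphism at its generic point. If one centre survived forever, a fixed divisor over it would have log discrepancy zero for every $(X_i,cM)$. Its log discrepancy for $(X_i,c_iM)$ would then tend to zero, although it is at least $\epsilon$.

## §3 Definitions and full statements

The ground field is algebraically closed of characteristic zero, and varieties are normal and quasi-projective.

Fix a variety $X$, an effective $\mathbb R$-divisor $B$ on $X$, a projective birational morphism $X^\sharp\to X$, and a divisor
$$M=\sum_j\mu_jM_j$$
on $X^\sharp$. Here the $\mu_j$ are non-negative real numbers and the $M_j$ are Cartier and nef over $X$.

In the **case of a rational map**, $X^\sharp$ resolves $\varphi\colon X\dashrightarrow \mathbb P^N$ and $M$ is the pullback of a hyperplane.

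**3.1 Definition.** Let $Y\to X$ be projective and birational, and let $g\colon W\to Y$ be a resolution which dominates $X^\sharp$. Write $M_W$ for the pullback of $M$, put $M_Y=g_*M_W$, and let $B_Y$ be the strict transform of $B$. We call $Y$ a **model** if $K_Y+B_Y$ and $M_Y$ are $\mathbb R$-Cartier.

For a model $Y$ and a prime divisor $E$ on such a $W$, set
$$a_Y(E)=1+\operatorname{ord}_E\bigl(K_W-g^*(K_Y+B_Y)\bigr),\qquad m_Y(E)=\operatorname{ord}_E(g^*M_Y-M_W),$$
and
$$a_Y(E,t)=a_Y(E)-t\,m_Y(E).$$

These numbers do not depend on $W$, and $m_Y(E)\ge0$ by the negativity lemma. The $a_Y(E,t)$ are the log discrepancies of the generalised pair $(Y,B_Y+tM)$.

This pair is **$\epsilon$-lc**, **lc** or **klt** if all of its log discrepancies are $\ge\epsilon$, $\ge0$ or $>0$ respectively. An **lc centre** of an lc pair is the centre on $Y$ of a divisor of log discrepancy zero.

**3.2 Definition.** Let $0\le\epsilon\le1$, and let $Y$ be a model with $(Y,B_Y)$ $\epsilon$-lc. The **$\epsilon$-lc threshold** of $Y$ is
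$$c_\epsilon(Y)=\inf\left\{\frac{a_Y(E)-\epsilon}{m_Y(E)}\;\middle|\; m_Y(E)>0\right\}\in[0,\infty].$$
A divisor attaining the infimum **computes** the threshold.

**3.3 Definition.** Suppose that $c=c_\epsilon(Y)$ is finite. An **$\epsilon$-step** is a morphism of models $f\colon Y'\to Y$ over $X$ such that

1. the exceptional locus of $f$ is non-empty and of pure codimension one, and
2. $a_Y(E,c)\le1$ for every exceptional divisor $E$ of $f$.

If $Y$ is $\mathbb Q$-factorial, (1) only says that $f$ is not an isomorphism. Condition (2) says that the log pullback of $(Y,B_Y+cM)$ has an effective boundary. It holds if the exceptional divisors compute the threshold.

We see in (4.2) that $(Y',B_{Y'})$ is again $\epsilon$-lc, so that steps may be iterated.

**3.4 Theorem.** *Let $0<\epsilon\le1$. There is no infinite sequence of $\epsilon$-steps*
$$X_0\longleftarrow X_1\longleftarrow X_2\longleftarrow\cdots.$$

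The proof uses the following special case of [BZ16, Theorem 1.5].

**3.5 Theorem (Birkar–Zhang).** *As $Y$ runs over the models with $(Y,B_Y)$ lc, the finite values of $c_0(Y)$ satisfy ACC.*

Their theorem applies because the dimension, the coefficients of $B_Y$ and the numbers $\mu_j$ are the same for all models.

## §4 Log discrepancies along a step

We first collect some standard finiteness statements.

**4.1 Lemma.** *Let $Y$ be a model and let $t\ge 0$.*

1. *If $c_\epsilon(Y)$ is finite, then some divisor computes it.*
2. *If $(Y,B_Y+tM)$ is lc, then it has finitely many lc centres.*
3. *If $(Y,B_Y+tM)$ is klt, then only finitely many divisors $E$ exceptional over $Y$ satisfy $a_Y(E,t)\le1$.*

*Proof.* Choose $W$ in (3.1) to be a log resolution of $(Y,B_Y)$, and define $\Delta_t$ by
$$K_W+\Delta_t+tM_W=g^*(K_Y+B_Y+tM_Y).$$
Then $\Delta_t$ has simple normal crossing support, and the $a_Y(E,t)$ are the usual log discrepancies of $(W,\Delta_t)$.

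For $0\le\epsilon\le1$, these are all at least $\epsilon$ exactly when the coefficients of $\Delta_t$ are at most $1-\epsilon$ [KM98, 2.31]. This gives (1). The lc centres are the images of the strata of the coefficient one part of $\Delta_t$, which gives (2).

For (3), increase the coefficients of $\Delta_t$ to rational numbers less than one. A klt sub-pair has only finitely many exceptional divisors of log discrepancy at most one [KM98, 2.36], and $g$ has only finitely many exceptional divisors. ∎

Now let $f\colon Y'\to Y$ be a morphism of models, with exceptional divisors $E_1,\dots,E_s$. Put
$$F=f^*M_Y-M_{Y'}=\sum_jm_Y(E_j)E_j$$
and
$$\Gamma(t)=f^*(K_Y+B_Y+tM_Y)-(K_{Y'}+B_{Y'}+tM_{Y'})=\sum_j\bigl(1-a_Y(E_j,t)\bigr)E_j.$$
Both divisors are $\mathbb R$-Cartier, and $F\ge0$. For every divisor $G$ over $X$, the definitions give
$$m_{Y'}(G)=m_Y(G)-\operatorname{ord}_GF,\qquad a_{Y'}(G,t)=a_Y(G,t)+\operatorname{ord}_G\Gamma(t).\tag{$*$}$$

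**4.2 Lemma.** *Suppose that $f$ is an $\epsilon$-step, and let $c=c_\epsilon(Y)$. For every divisor $G$ over $X$:*

1. *$m_{Y'}(G)\le m_Y(G)$.*
2. *If $t\ge c$, then $\Gamma(t)\ge0$ and $a_{Y'}(G,t)\ge a_Y(G,t)$.*
3. *If $t>c$ and $\operatorname{ord}_G\Gamma(t)=0$, then $a_{Y'}(G)=a_Y(G)$.*

*Moreover $(Y',B_{Y'})$ is $\epsilon$-lc and $c_\epsilon(Y')\ge c$.*

*Proof.* Condition (3.3.2) says that $\Gamma(c)\ge0$, and
$$\Gamma(t)=\Gamma(c)+(t-c)F.$$
So (1) and (2) follow from $(*)$.

In (3), both $\operatorname{ord}_G\Gamma(c)$ and $\operatorname{ord}_GF$ must vanish. Hence $\operatorname{ord}_G\Gamma(0)=0$, and we apply $(*)$ with $t=0$.

Finally, $a_{Y'}(G)\ge a_{Y'}(G,c)\ge a_Y(G,c)\ge\epsilon$ for every $G$. ∎

## §5 Reduction to the klt case

Throughout this section $0<\epsilon\le 1$, and $f_i\colon X_{i+1}\to X_i$ is an infinite sequence of $\epsilon$-steps. We write $a_i$, $m_i$, $B_i$ for $a_{X_i}$, $m_{X_i}$, $B_{X_i}$, and $\Gamma_i(t)$ for the divisor on $X_{i+1}$ attached to $f_i$ in §4.

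By (4.2), the numbers $c_i=c_\epsilon(X_i)$ do not decrease. Set $c=\sup c_i$.

**5.1 Lemma.** *The number $c$ is finite, and $(X_i,B_i+cM)$ is lc for all large $i$.*

*Proof.* Let $\lambda_i$ be the lc threshold of $X_i$, that is, (3.2) with $\epsilon=0$. As $c_i$ is finite, $m_i$ is not identically zero, so $c_i\le\lambda_i<\infty$. By (3.5) the $\lambda_i$ satisfy ACC. In particular they are bounded above, and $c$ is finite.

Suppose that $\lambda_i<c$ for infinitely many $i$. Since $\lambda_i\ge c_i$, these $\lambda_i$ converge to $c$ from below. They then have a strictly increasing subsequence, contrary to (3.5). ∎

**5.2 Proposition.** *The pair $(X_i,B_i+cM)$ is klt for some $i$.*

*Proof.* If $c_i=c$ for some $i$, then the corresponding pair is $\epsilon$-lc, and so klt. We may therefore assume that $c_i<c$ for every $i$. Dropping finitely many terms, we may also assume by (5.1) that every $(X_i,B_i+cM)$ is lc. All lc centres below are centres of these pairs.

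Let $\Theta_i$ be the sum of the pullbacks to $X_i$ of $\Gamma_0(c),\dots,\Gamma_{i-1}(c)$. It is effective and $\mathbb R$-Cartier. Put
$$U_i=X_i\setminus\operatorname{Supp}\Theta_i,$$
so that $f_i(U_{i+1})\subset U_i$. By $(*)$,
$$a_i(G,c)=a_0(G,c)+\operatorname{ord}_G\Theta_i,$$
and $\operatorname{ord}_G\Theta_i=0$ exactly when the centre of $G$ on $X_i$ meets $U_i$. We draw two conclusions.

(a) *Every lc centre on $X_i$ meets $U_i$.* Indeed, both terms on the right are non-negative.

(b) *If the centre of $G$ on $X_i$ meets $U_i$, then $a_i(G)=a_0(G)$.* Indeed, $\operatorname{ord}_G\Gamma_j(c)=0$ and $c>c_j$ for every $j<i$, so (4.2.3) applies at each step.

We claim that, for large $i$, the morphism $f_i$ restricts to an open immersion $U_{i+1}\to U_i$. Let $E$ be an exceptional divisor of $f_i$ which meets $U_{i+1}$. It is not a component of $B_{i+1}$, so (b) gives
$$a_0(E)=a_{i+1}(E)=1.$$
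As $(X_0,B_0)$ is klt, (4.1.3) leaves only finitely many possibilities for $E$. Each of them is extracted by at most one of the $f_i$. Thus for large $i$ no exceptional divisor of $f_i$ meets $U_{i+1}$, and the claim follows from (3.3.1).

This open immersion preserves log discrepancies, since $\Gamma_i(c)$ is disjoint from $U_{i+1}$. By (a), it follows that $f_i$ maps the set of lc centres on $X_{i+1}$ injectively to the set of lc centres on $X_i$. These sets are finite by (4.1.2). So there is an index $k$ such that the map is bijective for every $i\ge k$.

Suppose that there is an lc centre $Z_k$ on $X_k$, and let $Z_i\subset X_i$ be the corresponding centre for $i\ge k$. Choose a divisor $G$ with centre $Z_k$ and $a_k(G,c)=0$. The morphism $X_i\to X_k$ is a local isomorphism at the generic point of $Z_i$, which lies in $U_i$. Hence $G$ has centre $Z_i$ on $X_i$, and $a_i(G,c)=0$.

Since $(X_i,B_i+c_iM)$ is $\epsilon$-lc, (4.2.1) now gives
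$$\epsilon\le a_i(G,c_i)=(c-c_i)\,m_i(G)\le(c-c_i)\,m_k(G).$$
The right hand side tends to zero, a contradiction. So there is no lc centre on $X_k$, and $(X_k,B_k+cM)$ is klt. ∎

*Proof of (3.4).* Suppose that there is an infinite sequence of steps. By (5.2), choose $k$ with $(X_k,B_k+cM)$ klt. For each $i\ge k$ pick an exceptional divisor $E_i$ of $f_i$. These divisors are distinct and exceptional over $X_k$. By (4.2.2) and (3.3.2),
$$a_k(E_i,c)\le a_i(E_i,c)\le a_i(E_i,c_i)\le1.$$
This contradicts (4.1.3). ∎

## §6 Three kinds of extraction

From now on we are in the case of a rational map $\varphi$, and $B=0$. It remains to construct steps of the kinds required in §1.

**6.1 Lemma.** *If $c_\epsilon(Y)=\infty$, then $\varphi$ is a morphism on $Y$.*

*Proof.* In this case $m_Y=0$, so $M_W=g^*M_Y$. The morphism $W\to\mathbb P^N$ then contracts every curve in a fibre of $g$. By the rigidity lemma it factors through $Y$. ∎

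**6.2 Lemma.** *Let $0<\epsilon\le1$ and $c=c_\epsilon(Y)<\infty$. Let $S$ be a set of divisors exceptional over $Y$, with $a_Y(E,c)\le1$ for $E\in S$. Then there is a $\mathbb Q$-factorial model $Y''\to Y$ whose exceptional divisors are precisely the elements of $S$.*

*Proof.* By (4.1.3), $S$ is finite. Take a log resolution $W$, as in (4.1), which contains every element of $S$. Let $H_W$ be $1/l$ times a general member of the free system $|lM_W|$, where $l>c$, and let $H_Y$ be its pushforward.

Then $(Y,cH_Y)$ is a klt pair in the usual sense, and $E\in S$ has log discrepancy $a_Y(E,c)$ for it. Any set of exceptional divisors of log discrepancy at most one over a klt pair can be extracted on a $\mathbb Q$-factorial model [BCHM10, 1.4.3]. ∎

*Proof of (1.1).* As long as $\varphi$ is not a morphism, the threshold is finite by (6.1). By (4.1.1) some divisor computes it, and by (6.2) any set of such divisors can be extracted. Each extraction is an $\epsilon$-step, so the process stops by (3.4). ∎

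The next lemma is the usual extraction of a maximal singularity; compare [Cor95].

**6.3 Lemma.** *Let $Y$ be a $\mathbb Q$-factorial terminal model with $c=c_1(Y)<\infty$. Then there is a $1$-step $Y'\to Y$ which is a $K$-negative extremal divisorial contraction, with $Y'$ $\mathbb Q$-factorial and terminal.*

*Proof.* Let $S$ be the set of all divisors computing $c$. As $Y$ is terminal, $S$ consists of all the exceptional divisors with $a_Y(E,c)=1$. Extract $S$ by $g\colon Y''\to Y$, using (6.2).

Here $\Gamma(c)=0$. So for $G$ exceptional over $Y''$ we have
$$a_{Y''}(G)\ge a_{Y''}(G,c)=a_Y(G,c)>1,$$
and $Y''$ is terminal.

Run a $K_{Y''}$-MMP with scaling over $Y$. It terminates by [BCHM10], since $g$ is birational. The divisor $K_{Y''}-g^*K_Y$ is effective and contains every element of $S$, so by the negativity lemma the MMP contracts all of them. As $Y$ is $\mathbb Q$-factorial, the MMP ends with $Y$ itself.

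The last step cannot be a flip, since its output would contain a curve contracted over $Y$. It is therefore a divisorial contraction $Y'\to Y$ of an element of $S$. ∎

*Proof of (1.2).* Apply (6.3) repeatedly, and conclude by (3.4) and (6.1). For the last statement, let $V\to X$ be projective and birational. Embed $V$ in $X\times\mathbb P^N$, and resolve the induced map $X\dashrightarrow\mathbb P^N$. ∎

**6.4 Lemma.** *Let $Y$ be a canonical model with $c=c_1(Y)<\infty$, and let $S$ be the set of divisors computing $c$. Set*
$$\mathfrak a_l=\{\,h\in\mathcal O_Y\mid \operatorname{ord}_Eh\ge l\,m_Y(E)\text{ for all }E\in S\,\}.$$
*Then $\bigoplus_l\mathfrak a_l$ is finitely generated, and*
$$f\colon Y'=\operatorname{Proj}_Y\bigoplus_l\mathfrak a_l\longrightarrow Y$$
*is a $1$-step with $c_1(Y')>c$. If $c>0$ then $-K_{Y'}$ is $f$-ample, and if $c=0$ then $f$ is crepant.*

*Proof.* Extract $S$ by $g\colon Y''\to Y$ as in (6.2). Put $F''=\sum_{E\in S}m_Y(E)E$, so that
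$$K_{Y''}=g^*K_Y+cF'',\qquad M_{Y''}=g^*M_Y-F''.$$

Let $H''$ be the strict transform of the divisor $H_Y$ from the proof of (6.2). For small rational $\eta>0$ the pair $(Y'',(c+\eta)H'')$ is klt, and its log canonical divisor is $\mathbb Q$-linearly equivalent over $Y$ to $\eta M_{Y''}$. Since $g$ is birational, [BCHM10] gives an MMP over $Y$ ending with a good minimal model. No divisor is contracted, because $M_{Y''}$ is mobile.

Replacing $Y''$ by this model, we may assume that $-F''$ is semi-ample over $Y$. As $\mathfrak a_l=g_*\mathcal O(-\lceil lF''\rceil)$, the algebra is finitely generated. Moreover there is a morphism $p\colon Y''\to Y'$ with $F''=p^*F'$, where $F'=p_*F''$ and $-F'$ is $f$-ample. Pushing forward,
$$K_{Y'}=f^*K_Y+cF',\qquad M_{Y'}=f^*M_Y-F'.$$
So $Y'$ is a model, and the assertions about $K_{Y'}$ follow.

The divisor $F'$ is non-zero, effective and exceptional, and it is negative on every contracted curve. Hence its support is the exceptional locus of $f$. Its components belong to $S$, so $f$ is a $1$-step with $\Gamma(c)=0$.

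Finally, suppose that $c_1(Y')=c$, and let $G$ compute this threshold. Then $a_Y(G,c)=a_{Y'}(G,c)=1$ and $m_Y(G)\ge m_{Y'}(G)>0$, so $G\in S$. But then $\operatorname{ord}_GF'=m_Y(G)$, and $(*)$ gives $m_{Y'}(G)=0$, a contradiction. ∎

We call the morphism of (6.4) the **canonical step**.

## §7 From termination to a uniform bound

The canonical step can be recognised from finitely many numbers.

**7.1 Lemma.** *Keep the notation of (6.4).*

1. *Every element of $S$ is a divisor on any resolution $W\to Y$ which resolves $\varphi$.*
2. *Let $f\colon Y'\to Y$ be a morphism of models, and put $F=f^*M_Y-M_{Y'}$. Then $f$ is the canonical step if and only if its exceptional divisors lie in $S$, $-F$ is $f$-ample, and $m_{Y'}(E)=0$ for every $E\in S$.*

*Proof.* In the notation of (4.1) we have $\Delta_c\le0$. So a divisor $E$ exceptional over $W$ has $a_Y(E,c)\ge2$, which proves (1).

The conditions in (2) hold for the canonical step by the proof of (6.4). Conversely, suppose that they hold, and let $l$ be sufficiently divisible. The first condition gives $\mathfrak a_l\subset f_*\mathcal O(-lF)$. The third says that $\operatorname{ord}_EF=m_Y(E)$ for all $E\in S$, which gives the opposite inclusion. The second then identifies $Y'$ with $\operatorname{Proj}_Y\bigoplus\mathfrak a_l$. ∎

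*Proof of (1.3).* Repeat the canonical step. By (3.4) and (6.1), this resolves $\varphi$ after finitely many steps. Properties (1)–(3) follow from (4.2) and (6.4).

Now let $X=\mathbb P^n$ and fix the degree $d$. The mobile linear systems of degree $d$ are parametrised by a scheme of finite type. By Noetherian induction, it suffices to bound $r$ on a dense open subset of each irreducible subvariety $T$ of this scheme.

Apply the first part to the geometric generic point of $T$. We obtain a finite tower of canonical steps, and we choose a resolution $W$ of its last term. These data spread out over a variety $T'$ with a dominant quasi-finite morphism to $T$. After shrinking $T'$, we may assume the following for every closed point of $T'$.

- The fibres of the $X_i$ are normal, the fibre of $W$ is smooth, and the morphisms between them are birational.
- The exceptional divisors of these morphisms are the fibres of the corresponding exceptional divisors over $T'$, and these fibres are reduced and irreducible.
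- The formulas on $W$ which define $a_i(E)$ and $m_i(E)$ restrict to the corresponding formulas on the fibre.
- Each $M_{X_{i+1}}$ is ample over $X_i$ on the fibre.

Thus the numbers $a_i(E)$ and $m_i(E)$, for $E$ on $W$, are the same for all fibres. By the proof of (4.1) and by (7.1.1), these numbers determine the canonical thresholds and the divisors computing them. By (7.1.2), the tower over each closed point of $T'$ is the tower of canonical steps of the corresponding map. So $r$ is constant on the image of $T'$, which contains a dense open subset of $T$. ∎
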